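\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{RefTheorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[On Hamiltonian circle actions with bounded weights]
{On the number of fixed points of Hamiltonian circle actions with bounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hamiltonian circle action with isolated fixed points on a compact
symplectic manifold of dimension $2n$. If every weight is $\pm1$, it is known
that there are exactly $2^n$ fixed points. Does every bound on the weights give
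a bound on the number of fixed points? We show that it does not, and we find
the exact threshold in dimension six. If the weights on a six dimensional
manifold have absolute value at most $2$, then the number of fixed points is
bounded by a universal constant. If they are allowed to have absolute value $3$,
then there is no bound in any dimension $2n\geq 6$, even for circle subgroups
of toric actions. Whether weights of absolute value at most $2$ give a bound
in dimensions greater than six remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let the circle act on a compact connected symplectic manifold $(M,\omega)$ of
dimension $2n$. Assume that the action is Hamiltonian and that its fixed points
are isolated. Each fixed point then carries $n$ non-zero integer weights, and
the number of fixed points is the sum of the Betti numbers of $M$.

The action is {\bf semifree} exactly if every weight is $\pm 1$. Hattori showed
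that this local condition has strong global consequences: $M$ has the cohomology
ring of $(\CP^1)^n$, and so there are $2^n$ fixed points \cite{H}. Tolman and
Weitsman reached the same conclusion for semifree symplectic actions with a
non-empty finite fixed set \cite{TW}. Later, Godinho \cite{G} and Jang \cite{J}
treated actions whose weights obey suitable arithmetic restrictions. In
Godinho's six dimensional theorem, the fixed point data is again that of a
product of spheres.

A second line of work runs in the opposite direction. It fixes the number of
fixed points and restricts the weights; see \cite{T,GS,JT} for the minimal
number of fixed points, and \cite{KSZ} for monotone GKM$_3$ torus actions.

We ask how much of Hattori's theorem survives if we restrict only the size of
the weights. Let $N(n,w)$ denote the supremum of the number of fixed points,
taken over all actions as above whose weights have absolute value at most $w$.

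\begin{Question}\label{q:main}
For which $n$ and $w$ is $N(n,w)$ finite?
\end{Question}

We are not aware of a statement of this question, in this generality, in the
literature. By Hattori's theorem, $N(n,1)=2^n$. In dimension four, where Karshon
has classified all Hamiltonian circle actions \cite{Kar}, the number $N(2,w)$ is
finite for every $w$; see Remark~\ref{rmk:four}. As far as we know, no case with
$n\geq 3$ and $w\geq 2$ has been decided.

Our first theorem concerns the case $w=2$. Following \cite{MT}, we say that such
actions have {\bf at most twofold isotropy}.

\begin{Theorem}\label{thm:1}
Consider a Hamiltonian circle action with isolated fixed points on a compact
connected six dimensional symplectic manifold. If every weight lies in
$\{\pm1,\pm2\}$, then there are fewer than $25000$ fixed points.
\end{Theorem}

We have made no effort to optimize the constant. Since the weights determine
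the Betti numbers and the Chern numbers, we obtain the following.

\begin{Corollary}
Among the actions in Theorem~\ref{thm:1}, there are only finitely many
possibilities for the collection of weights at the fixed points, for the Betti
numbers, and for the Chern numbers.
\end{Corollary}

\begin{Remark}
The localization identities for Chern classes cannot prove Theorem~\ref{thm:1}
on their own. There is an almost complex circle action on $S^6$ with two fixed
points, whose weights are $\{2,-1,-1\}$ and $\{-2,1,1\}$. Hence we can add any
number of such pairs to a list of weights without violating those identities.
The main step in the proof is to bound the number of these pairs. We show that
each pair makes the class of the reduced symplectic form rebound from a wall of
a finite root system.
\end{Remark}

Our second theorem shows that finiteness fails as soon as the weights $\pm3$
are allowed.

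\begin{Theorem}\label{thm:2}
For every integer $k\geq 0$ there exist a compact six dimensional symplectic
toric manifold $M_k$ and a circle subgroup of its torus which has exactly $6k+8$
fixed points. The weights at $3k+4$ of these points are
$$\{1,1,2\},\quad \{1,1,-1\},\quad \{1,1,-2\},\quad \{1,-1,-1\},$$
together with $k$ copies each of
$$\{1,3,-2\},\quad \{1,1,-3\},\quad \{2,-1,-1\}.$$
The weights at the remaining $3k+4$ points are the negatives of these.
\end{Theorem}

\begin{Remark}
The manifolds $M_k$ are smooth projective varieties, the actions are
holomorphic, and every isotropy submanifold is a sphere. So none of these extra
assumptions restores finiteness. We have $b_2(M_k)=3k+3$, and localization gives
$\int_{M_k}c_1^3=60-2k$.
\end{Remark}

The diagonal action on $M_k\times(\CP^1)^{n-3}$, with the semifree action on each
$\CP^1$, has $2^{n-3}(6k+8)$ fixed points and no new weights. Thus we have the
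following answer to Question~\ref{q:main}.

\begin{Corollary}
The number $N(3,w)$ is finite if and only if $w\leq 2$. Moreover,
$N(n,w)=\infty$ for all $n\geq3$ and $w\geq 3$.
\end{Corollary}

\subsection*{Open questions}
One family of cases is left.

\begin{Question}
Is $N(n,2)$ finite when $n\geq 4$?
\end{Question}

Our proof of Theorem~\ref{thm:1} depends on the Lorentzian intersection form of
a four dimensional reduced space, so it does not apply to these cases. It would
also be interesting to know the exact value of $N(3,2)$.

The paper is arranged as follows. In \S\ref{s:background} we state the known
results that we need. In \S\ref{s:special} we divide the fixed points of an action
with at most twofold isotropy into special points and neutral points, and we count
the former. In \S\ref{s:neutral} we count the latter, which proves
Theorem~\ref{thm:1}. In \S\ref{s:three}, which does not depend on
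\S\ref{s:special} or \S\ref{s:neutral}, we prove Theorem~\ref{thm:2}.

\section{Background}\label{s:background}

Throughout this section, $(M,\omega)$ is a compact connected $2n$-dimensional
symplectic manifold, with a circle action that has isolated fixed points and a
moment map $\Phi\colon M\to\R$.

The function $\Phi$ is a perfect Morse function whose critical points are the
fixed points. We choose signs so that the index of a fixed point is twice its
number of negative weights. There is one point of index $0$, the minimum, and
one point of index $2n$, the maximum. Each is the only point on its level. We write
$\Lambda_p$ for the product and $\Gamma_p$ for the sum of the weights at a fixed
point $p$.

For $m>1$, an {\bf isotropy submanifold} is a component $N$ of $M^{\Z_m}$ of
positive dimension. It is a compact symplectic manifold with a Hamiltonian circle
action. Its weights at a fixed point are those weights of $M$ which are
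divisible by $m$. If $\dim N=2$, then $N$ is a sphere which contains two fixed
points, and $\Phi$ takes different values at them. Every isotropy submanifold
contains a fixed point, so an action whose weights are all $\pm1$ is semifree.

\begin{RefTheorem}[\cite{H,TW}]\label{semifree}
If every weight is $\pm1$, then there are exactly $\binom ni$ fixed points of
index $2i$.
\end{RefTheorem}

The next lemma is a consequence of the rigidity of the $\chi_y$ genus.

\begin{Lemma}[see \cite{JT}]\label{ones}
For each $i$, the number of times that the weight $-1$ occurs at the fixed points of
index $2i+2$ equals the number of times that $+1$ occurs at the fixed points of
index $2i$.
\end{Lemma}

Write $H^*_{S^1}(p;\Z)=\Z[t]$. The restriction of a class
$f\in H^{2i}_{S^1}(M;\R)$ to a fixed point $p$ has the form $f(p)t^i$, where
$f(p)\in\R$.

\begin{RefTheorem}[\cite{AB,BV}]\label{ABBV}
Let $f\in H^{2i}_{S^1}(M;\R)$. The sum $\sum_p f(p)/\Lambda_p$ over all fixed points
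is $0$ if $i<n$, and is $\int_M f$ if $i=n$.
\end{RefTheorem}

\begin{Remark}\label{rmk:four}
Suppose that $n=2$ and that the weights have absolute value at most $w$. In the
identity $\sum_p 1/\Lambda_p=0$, each of the two extrema contributes at most $1$,
and every other point contributes at most $-1/w^2$. Hence $N(2,w)\leq 2w^2+2$.
\end{Remark}

Let $V$ be the vector space of functions $p\mapsto f(p)$ on the fixed set which
come from classes $f\in H^2_{S^1}(M;\R)$. Let $V_\Z\subset V$ be the group of
functions which come from integral classes; these take integer values.
The space $V$ contains the constants, the function $\Phi$, and the function
$\Gamma\colon p\mapsto\Gamma_p$. Up to sign, these come from the multiples of
$t$, the equivariant symplectic class, and the equivariant first Chern class.

We need the following case of Kirwan's construction of classes by Morse theory
\cite{Ki}. See \cite[\S2]{T} for integer coefficients.

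\begin{Proposition}\label{kirwan}
Let $n=3$.
\begin{enumerate}
\item If $p$ has index $2$, there exists $\tau_p\in V_\Z$ such that $\tau_p(p)$ is the
negative weight at $p$, and $\tau_p(q)=0$ for all $q\neq p$ with $\Phi(q)\leq\Phi(p)$.
\item If $p$ has index $4$, there exists $\tau_p\in V_\Z$ such that $\tau_p(p)$ is the
positive weight at $p$, and $\tau_p(q)=0$ for all $q\neq p$ with $\Phi(q)\geq\Phi(p)$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{parity}
Let $S$ be an isotropy sphere whose weights at its minimum $p^-$ and maximum
$p^+$ are $2$ and $-2$. Then $f(p^-)\equiv f(p^+) \pmod 2$ for all $f\in V_\Z$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{ABBV} to $S$. The integer $\int_S f$ equals
$\frac12\bigl(f(p^-)-f(p^+)\bigr)$.
\end{proof}

Finally, we recall Delzant's construction \cite{D}. A vertex of a convex polyhedron
in $\R^3$ is {\bf smooth} if it lies on exactly three facets, and these have inward
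normals $\nu_1,\nu_2,\nu_3$ which form a basis of $\Z^3$. Put $\xi=(0,0,1)$.
The {\bf weights} at a smooth vertex are the integers $w_1,w_2,w_3$ such that
$$\xi=w_1\nu_1+w_2\nu_2+w_3\nu_3.$$

\begin{RefTheorem}[\cite{D}]\label{delzant}
A compact three dimensional convex polytope with smooth vertices is the moment
image of a compact symplectic toric manifold. If no vertex has $0$ as a weight,
then the fixed points of the circle generated by $\xi$ correspond to the vertices,
and they have the same weights.
\end{RefTheorem}

\section{The case of twofold isotropy: the special fixed points}\label{s:special}

In this section and the next, $M$ satisfies the assumptions of
Theorem~\ref{thm:1}. As in \cite{T}, we group the fixed points by the isotropy
submanifolds which contain them, and then combine localization with the
integrality of equivariant classes.

If all three weights at some fixed point are even, then $\Z_2$ acts trivially.
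Theorem~\ref{semifree}, applied to $S^1/\Z_2$, then shows that there are eight
fixed points. So we assume from now on that every fixed point has an odd weight.
Each fixed point lies in a unique component of $M^{\Z_2}$, which has dimension
$0$, $2$, or $4$.

We call an isotropy sphere {\bf neutral} if the weights of $M$ are
$\{2,-1,-1\}$ at its minimum and $\{-2,1,1\}$ at its maximum. A fixed point is
{\bf neutral} if it lies on a neutral sphere, and is {\bf special} otherwise.
These notions do not change when we reverse the action. Note that $\Gamma_p=0$
and $\Lambda_p=\pm2$ if $p$ is neutral.

List the fixed points as $p_1,\dots,p_\chi$, so that $\Phi(p_i)$ is non-decreasing.
Within each level, list first the minima of neutral spheres, then the maxima of
neutral spheres, and then the special points.

\begin{Proposition}\label{prop:special}
There are at most $9$ special points of index $2$, and at most $20$ special points
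in all. Moreover, if $1\leq k<\chi$, then
$$\sum_{i\leq k}\frac{\Gamma_{p_i}^2}{\Lambda_{p_i}}\geq\frac34,\qquad
\Bigl|\sum_{i\leq k}\frac{\Gamma_{p_i}}{\Lambda_{p_i}}\Bigr|\leq3,
\qquad\text{and}\qquad
\sum_{i\leq k}\frac{1}{\Lambda_{p_i}}\geq-2.$$
\end{Proposition}

\begin{proof}
Call a fixed point {\bf primary} if it is the minimum $p_1$, or if it has index $2$
and its negative weight is $-1$. Let $j\in\{1,2,3\}$ be the multiplicity of the
weight $1$ at $p_1$. By Lemma~\ref{ones}, there are exactly $j$ primary points of
index $2$.

Let $q$ be a special point of index $2$ which is not primary. Its weights are
$\{-2,1,1\}$ or $\{-2,1,2\}$. Let $N$ be the component of $M^{\Z_2}$ which
contains $q$, and let $p$ be the minimum of $N$. We say that $p$ {\bf owns} $q$.

In the first case, $N$ is a sphere with maximum $q$, and the weights at $p$ are
$\{2,\pm1,\pm1\}$. They are not $\{2,-1,-1\}$, because $q$ is special. So $p$ is
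primary. In the second case, $\dim N=4$ and the weights at $p$ are $\{2,2,\pm1\}$,
so $p$ is again primary. Here $q$ has index $2$ in $N$, and
Theorem~\ref{semifree} shows that $N$ has only two such points.

The following table lists the possible primary points. The last two columns give
lower bounds for the sums of $\Gamma^2/\Lambda$ and of $1/\Lambda$ over $p$ and
the points that it owns.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{weights at }p & p\text{ owns at most} & \sum\Gamma^2/\Lambda & \sum 1/\Lambda\\ \hline
\{1,1,1\} & \text{no points} & 9 & 1\\
\{1,1,2\} & \text{one point }\{-2,1,1\} & 8 & 0\\
\{1,2,2\} & \text{two points }\{-2,1,2\} & 23/4 & -1/4\\ \hline
\{-1,1,1\} & \text{no points} & -1 & -1\\
\{-1,1,2\} & \text{one point }\{-2,1,1\} & -2 & -1\\
\{-1,2,2\} & \text{two points }\{-2,1,2\} & -11/4 & -3/4
\end{array}
$$
The minimum owns at most $3-j$ points. So there are at most $(3-j)+3j\leq9$ special
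points of index $2$. Reversing the action gives the same bound for index $4$.
Adding the two extrema, there are at most $20$ special points.

Now fix $1\leq k<\chi$. Each of the three sums includes the minimum and omits the
maximum.

In the first sum, neutral points contribute $0$, points of index $4$ contribute
non-negative terms, and points of index $2$ contribute non-positive terms. So we
get a lower bound by summing over the minimum and all the special points of
index $2$. For $j=3$, $2$, and $1$, respectively, the table gives the bounds
$$9-\tfrac{33}4=\tfrac34,\qquad 8-\tfrac{22}4=\tfrac52,\qquad
\text{and}\qquad \tfrac{23}4-\tfrac{11}4=3.$$

In the third sum, the maximum of a neutral sphere contributes $-\frac12$, and it
is preceded by the minimum of that sphere, which contributes $\frac12$. So the total
contribution of the neutral points is non-negative. The same reasoning as before
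now gives the lower bounds $1-3$, \ $0-2$, and $-\frac14-1$.

For the second sum, note that $\Gamma_p\geq0>\Lambda_p$ if $p$ has index $2$, and
$\Gamma_p\leq 0<\Lambda_p$ if $p$ has index $4$. At each extremum,
$0<\Gamma_p/\Lambda_p\leq3$. Hence the sums of $\Gamma_{p_i}/\Lambda_{p_i}$ over
$i\leq k$ and over $i>k$ are both at most $3$. By Theorem~\ref{ABBV}, they add up
to zero.
\end{proof}

\section{The case of twofold isotropy: the neutral fixed points}\label{s:neutral}

We say that $c\in\R$ is a {\bf special value} if $\Phi^{-1}(c)$ contains a special
fixed point. The goal of this section is the following.

\begin{Proposition}\label{prop:neutral}
\mbox{}
\begin{enumerate}
\item Each level of $\Phi$ contains at most $9$ neutral points.
\item If $c<c'$ are consecutive special values, then $\Phi^{-1}((c,c'))$
contains at most $1280$ fixed points.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
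By Proposition~\ref{prop:special}, there are at most $20$ special points, and
hence at most $20$ special values. Two of these values are extremal, and their
levels contain no neutral points. By Proposition~\ref{prop:neutral},
$$\chi\leq 20+18\cdot9+19\cdot1280=24502.\qedhere$$
\end{proof}

The rest of the section is devoted to Proposition~\ref{prop:neutral}.
For $1\leq k<\chi$, define a symmetric bilinear form on $V$ by
\begin{equation}\label{Bk}
B_k(f,g)=\sum_{i\leq k}\frac{f(p_i)g(p_i)}{\Lambda_{p_i}}
=-\sum_{i>k}\frac{f(p_i)g(p_i)}{\Lambda_{p_i}}.
\end{equation}
The two expressions agree by Theorem~\ref{ABBV}. Let $H_k$ be the quotient of $V$
by the kernel of $B_k$, with its induced non-degenerate form, and let
$\pi_k\colon V\to H_k$ be the projection.

\begin{Remark}
If $\Phi(p_k)<s<\Phi(p_{k+1})$, then $H_k$ is the second cohomology of the reduced
space $\Phi^{-1}(s)/S^1$ with its intersection form \cite{Ki,Kal}. Up to sign,
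$\pi_k(s-\Phi)$ is the class of the reduced symplectic form, and $\pi_k(1)$ is its
derivative in $s$, as in \cite{DH}. We will not need these facts.
\end{Remark}

\begin{Lemma}\label{crossing}
Let $1<k<\chi$ and $p=p_k$. Give $\R$ the negative definite form
$(x,y)\mapsto -xy/|\Lambda_p|$.
\begin{enumerate}
\item If $p$ has index $2$, then $\pi_kf\mapsto(\pi_{k-1}f,f(p))$ defines an isometry
from $H_k$ onto $H_{k-1}\oplus\R$. Moreover, $\pi_{k-1}\tau_p=0$.
\item If $p$ has index $4$, then $\pi_{k-1}f\mapsto(\pi_kf,f(p))$ defines an isometry
from $H_{k-1}$ onto $H_k\oplus\R$. Moreover, $\pi_k\tau_p=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (1), $\Lambda_p<0$. So the map $V\to H_{k-1}\oplus\R$ given by
$f\mapsto(\pi_{k-1}f,f(p))$ pulls the form on the target back to $B_k$.
Proposition~\ref{kirwan} and the first expression in \eqref{Bk} give
$\pi_{k-1}\tau_p=0$. Since $\tau_p(p)\neq0$, the map is onto. Since the target is
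non-degenerate, the kernel of the map is the kernel of $B_k$.

In case (2), $\Lambda_p>0$ and $B_{k-1}(f,g)=B_k(f,g)-f(p)g(p)/\Lambda_p$. The same
argument applies, using the second expression in \eqref{Bk}.
\end{proof}

Given a neutral sphere $S$, write $p_S^-$ for its minimum and $p_S^+$ for its
maximum. We say that $S$ is {\bf open at $k$} if $p_S^-$ is among $p_1,\dots,p_k$ and
$p_S^+$ is not. Define an orthogonal direct sum
$$L_k=H_k\oplus\bigoplus_{S\text{ open at }k}\R E_S,
\qquad\text{where } E_S\cdot E_S=-2.$$

\begin{Lemma}\label{lorentz}
The form on $L_k$ has signature $(1,d)$ for some $d\leq9$. In particular, at most
$9$ neutral spheres are open at $k$.
\end{Lemma}

\begin{proof}
The space $H_1$ is a positive definite line. By Lemma~\ref{crossing}, the form on
$H_k$ has exactly one positive direction, and hence so does the form on $L_k$.
The same lemma shows how $\dim L_k$ compares with $\dim L_{k-1}$. The two are equal
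if $p_k$ is neutral. If $p_k$ is special, the dimension rises by one for index $2$
and falls by one for index $4$. So $\dim L_k\leq10$ by
Proposition~\ref{prop:special}.
\end{proof}

Suppose that $p_k$ lies on a neutral sphere $S$. Then $|\Lambda_{p_k}|=2$, so we can
identify the summand $\R$ in Lemma~\ref{crossing} isometrically with $\R E_S$. We
send $1$ to $\frac12E_S$ if $p_k=p_S^-$, and to $-\frac12E_S$ if $p_k=p_S^+$.
This gives an isometry between $L_{k-1}$ and $L_k$ which fixes $E_{S'}$ for every
other open sphere $S'$. Under this identification, in both cases,
\begin{equation}\label{jump}
\pi_kf=\pi_{k-1}f-\tfrac12f(p_k)\,E_S\qquad\text{for all }f\in V.
\end{equation}

Now fix consecutive special values $c<c'$. Let $k_0$ be the number of fixed points
with $\Phi\leq c$, and let $k_1$ be the number with $\Phi<c'$. The points $p_k$ with
$k_0<k\leq k_1$ are all neutral. So we may identify the spaces $L_k$, for
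$k_0\leq k\leq k_1$, with a single space $L$. From now on, $k$ lies in this range.

Let $\mathcal S$ be the set of neutral spheres which have a fixed point in
$\Phi^{-1}((c,c'))$. Each $S\in\mathcal S$ is open at some $k$, and so it
determines a vector $E_S\in L$.

\begin{Lemma}\label{integral}
For all $S,S'\in\mathcal S$, the number $E_S\cdot E_{S'}$ is an integer.
\end{Lemma}

\begin{proof}
For $f\in V_\Z$, define
$$\phi_k(f)=\pi_kf+\sum_{S\text{ open at }k}\tfrac12f(p_S^-)\,E_S.$$
Let $A_k\subset L$ be the group generated by these vectors and by the $E_S$ with $S$
open at $k$. If $S$ is open at $k$, then $E_S\cdot\phi_k(f)=-f(p_S^-)$. So $E_S$
pairs integrally with all of $A_k$. It is therefore enough to show that
$A_{k-1}=A_k$ whenever $k_0<k\leq k_1$.

Assume first that $p_k=p_S^-$. By \eqref{jump}, $\phi_k=\phi_{k-1}$. So we only need
to check that $E_S\in A_{k-1}$. Let $\tau=\tau_{p_k}$. Then $\tau(p_k)=2$ and
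$\pi_k\tau=0$, so $\pi_{k-1}\tau=E_S$. If $S'$ is open at $k-1$, then $p_{S'}^+$ is
listed after $p_k$, so $\tau(p_{S'}^+)=0$. By Lemma~\ref{parity}, $\tau(p_{S'}^-)$
is even. Hence $\phi_{k-1}(\tau)-E_S$ is an integer combination of these vectors
$E_{S'}$, and $E_S\in A_{k-1}$.

Assume next that $p_k=p_S^+$. By \eqref{jump},
$$\phi_k(f)=\phi_{k-1}(f)-\tfrac12\bigl(f(p_S^-)+f(p_S^+)\bigr)E_S.$$
The coefficient of $E_S$ is an integer by Lemma~\ref{parity}. So we only need to
check that $E_S\in A_k$. Let $\tau=\tau_{p_k}$. Then $\tau(p_k)=-2$ and
$\pi_{k-1}\tau=0$, so $\pi_k\tau=E_S$. Moreover, $\tau(p_{S'}^-)=0$ for each $S'$
which is open at $k$. Hence $E_S=\phi_k(\tau)\in A_k$.
\end{proof}

Let $\Delta$ be the set of vectors $\alpha$ with $\alpha\cdot\alpha=-2$ in the group
generated by $\{E_S\mid S\in\mathcal S\}$.

\begin{Lemma}\label{roots}
The set $\Delta$ has at most $242$ elements, and it is preserved by the reflection
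$y\mapsto y+(y\cdot E_S)E_S$ for each $S\in\mathcal S$. Moreover,
$|\pi_k(1)\cdot\alpha|\leq\sqrt{28}$ for all $\alpha\in\Delta$ and all $k$.
\end{Lemma}

\begin{proof}
The function $\Gamma$ vanishes at neutral points. So by \eqref{jump}, the vector
$K=\pi_k\Gamma$ does not depend on $k$. By choosing $k$ so that $S$ is open, we see
that $K\cdot E_S=0$ for each $S\in\mathcal S$. By Proposition~\ref{prop:special},
$K\cdot K\geq\frac34$. So Lemma~\ref{lorentz} shows that $K^\perp$ is negative definite
and has dimension at most $9$.

By Lemma~\ref{integral}, the vectors $E_S$ generate an even integral lattice inside
$K^\perp$. Hence $\Delta$ is a simply laced root system of rank at most $9$. The
largest such system is $E_8\oplus A_1$, which has $242$ roots.

Let $v=\pi_k(1)$, and let $v^\perp$ be its orthogonal projection to $K^\perp$.
Proposition~\ref{prop:special} says that $|v\cdot K|\leq3$ and $v\cdot v\geq-2$. Thus
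$$-v^\perp\cdot v^\perp=\frac{(v\cdot K)^2}{K\cdot K}-v\cdot v\leq12+2=14.$$
The last claim follows from the Cauchy--Schwarz inequality in $K^\perp$.
\end{proof}

The final step is a variant of the classical fact that a billiard path in a Weyl
chamber has a bounded number of reflections. Our path may cross a wall, and it may
slide along a wall before it rebounds. For this reason we use a convex function in
place of the usual unfolding argument.

\begin{proof}[Proof of Proposition~\ref{prop:neutral}]
The neutral points on a given level lie on distinct neutral spheres. Because of the
way that we ordered each level, these spheres are all open at a common index $k$.
Indeed, we can choose $k$ so that $p_1,\dots,p_k$ are the fixed points below the level
together with the minima of neutral spheres on the level. Claim (1) now follows
from Lemma~\ref{lorentz}.

To prove (2), let $k(s)$ be the number of fixed points with $\Phi\leq s$. Define
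$$x\colon(c,c')\to L,\qquad x(s)=\pi_{k(s)}(s-\Phi).$$
By \eqref{jump}, we have $\pi_k(s-\Phi)=\pi_{k-1}(s-\Phi)$ when $s=\Phi(p_k)$. So $x$ is
continuous and piecewise affine. Its derivative at a regular value $s$ is
$\pi_{k(s)}(1)$. Consider the continuous piecewise affine function
$$\Psi(s)=\sum_{\alpha\in\Delta}|x(s)\cdot\alpha|.$$
It is convex on each interval of regular values, because $x$ is affine there.

Now let $s\in(c,c')$ be a critical value whose level contains $m$ fixed points. These
lie on distinct neutral spheres; let $E_1,\dots,E_m$ be the corresponding vectors.
Choose $k$ as in the first paragraph, so that all $m$ spheres are open at $k$. Then
the $E_i$ are orthogonal to each other. They are also orthogonal to
$v=\pi_k(1)$ and to $x(s)=\pi_k(s-\Phi)$. By \eqref{jump}, the left and right
derivatives of $x$ at $s$ are
$$v_-=v+\tfrac12\sum_{i\in I}E_i\qquad\text{and}\qquad
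v_+=v-\tfrac12\sum_{i\notin I}E_i,$$
where $I$ indexes the spheres whose minimum lies on this level. In particular,
\begin{equation}\label{unit}
|v_-\cdot E_i|+|v_+\cdot E_i|=1\qquad\text{for all }i.
\end{equation}

Put $\rho=\sum_{\alpha\in\Delta}\sign(x(s)\cdot\alpha)\,\alpha$, with $\sign 0=0$.
The one-sided derivatives of $\Psi$ at $s$ are
$$\Psi'_\pm(s)=v_\pm\cdot\rho\ \pm
\sum_{\substack{\alpha\in\Delta\\ x(s)\cdot\alpha=0}}|v_\pm\cdot\alpha|.$$
The reflection in $E_i$ fixes $x(s)$ and permutes $\Delta$, so it fixes $\rho$. Hence
$E_i\cdot\rho=0$ for all $i$, and so $v_+\cdot\rho=v_-\cdot\rho$. The $2m$ distinct
roots $\pm E_i$ all appear in the sum above. So \eqref{unit} gives
$$\Psi'_+(s)-\Psi'_-(s)\geq2m.$$

Thus $\Psi$ is convex on $(c,c')$, and its slope increases by at least twice the
number of fixed points in $\Phi^{-1}((c,c'))$. On the other hand, by
Lemma~\ref{roots}, the absolute value of the slope never exceeds
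$242\sqrt{28}<1281$. This proves (2).
\end{proof}

\section{The case that the weights $\pm3$ are allowed}\label{s:three}

In this section we prove Theorem~\ref{thm:2}. We build the lower half of a polytope
from the bottom up, one vertex at a time, and then reflect it.

Write points of $\R^3$ as $(u,s)$, where $u\in\R^2$ and $s$ is the height. We work with
polyhedra $P$ defined by finitely many affine inequalities $\ell_\nu\geq0$. Here the
linear part of $\ell_\nu$ is a vector $\nu\in\Z^3$ whose last coordinate is $0$ or $1$.
Let $P_s=\{u\mid(u,s)\in P\}$. Note that $P_s\subset P_{s'}$ whenever $s\leq s'$.

We say that $(P,s_0)$ is a {\bf stage} with {\bf cycle} $(\nu_1,\dots,\nu_m)$ if the
following hold.
\begin{enumerate}
\item The set $P\cap\{s\leq s_0\}$ is compact. Each vertex of $P$ in this set is smooth
and has height less than $s_0$. We call these the vertices of the stage.
\item The slice $P_{s_0}$ is an $m$-gon whose sides, in cyclic order, are cut out by
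$\ell_{\nu_1},\dots,\ell_{\nu_m}$.
\item All the other defining functions are positive on $P\cap\{s\geq s_0\}$.
\end{enumerate}
A cycle may be read in either direction.

Let $\mu,\nu,\mu'$ be consecutive terms of the cycle. The projections of $\mu$ and
$\mu'$ to $\R^2$ lie on opposite sides of the line spanned by the projection of $\nu$.
So there is a relation
$$\alpha\mu+\alpha'\mu'-\beta\nu=\gamma\xi\qquad\text{with }\alpha,\alpha'>0,$$
which is unique up to a positive factor. The function
$\alpha\ell_\mu+\alpha'\ell_{\mu'}-\beta\ell_\nu$ equals $\gamma s$ plus a constant.
Evaluating it at an endpoint of the side $\nu$, we see that it is a fixed positive
multiple of the length of that side. We say that the side $\nu$ {\bf shrinks} if
$\gamma<0$. As $s$ increases from $s_0$, the slice keeps the same cycle for as long
as all these lengths stay positive. Comparing last coordinates in the relation shows:
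\begin{equation}\label{vertical}
\text{if the last coordinate of $\nu$ is $0$, then the side $\nu$ does not shrink.}
\end{equation}

\begin{Lemma}\label{moves}
Consider a stage. Let $\mu,\mu',\nu$ be a basis of $\Z^3$ with last coordinates in
$\{0,1\}$, and let $\alpha,\alpha',\beta$ be positive integers.
\begin{enumerate}
\item[(a)] Suppose that $\mu$ and $\mu'$ are adjacent in the cycle and that
$\xi=\alpha\mu+\alpha'\mu'-\beta\nu$. Then there is a stage whose cycle is obtained by
inserting $\nu$ between $\mu$ and $\mu'$. It has one additional vertex, with weights
$\{\alpha,\alpha',-\beta\}$.
\item[(b)] Suppose that $\mu,\nu,\mu'$ are consecutive in a cycle of length at least
four, that no side other than $\nu$ shrinks, and that
$\xi=\beta\nu-\alpha\mu-\alpha'\mu'$. Then there is a stage whose cycle is obtained by
deleting $\nu$. It has one additional vertex, with weights $\{\beta,-\alpha,-\alpha'\}$.
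\end{enumerate}
In both cases, the earlier vertices and their weights do not change.
\end{Lemma}

\begin{proof}
For (a), choose $s_1>s_0$ so close to $s_0$ that the cycle does not change on
$[s_0,s_1]$. Add the inequality $\ell_\nu\geq0$, where
$$\beta\ell_\nu=\alpha\ell_\mu+\alpha'\ell_{\mu'}-(s-s_1).$$
On $P\cap\{s\leq s_1\}$, this function is non-negative. It vanishes there only at the
point of height $s_1$ where $\ell_\mu=\ell_{\mu'}=0$. This point becomes a vertex with
normals $\mu,\mu',\nu$. Slightly above $s_1$, the new inequality cuts a small triangle
off the corresponding corner of the slice. Any such height gives the required stage.

For (b), we keep the same polyhedron. The side $\nu$ shrinks; let $s_1$ be the height
at which its length reaches zero. The other sides still have positive length at
$s_1$. So $P$ has exactly one vertex with height in $[s_0,s_1]$, and its normals are
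$\mu,\nu,\mu'$. Moreover,
$$\beta\ell_\nu=\alpha\ell_\mu+\alpha'\ell_{\mu'}+(s-s_1),$$
so $\ell_\nu$ is positive on $P\cap\{s>s_1\}$. Any height slightly above $s_1$ gives the
required stage.
\end{proof}

The normals of our polytopes come from the Fibonacci sequence. Define
$r_j\in\Z^2$, for $j\geq-2$, by
$$r_{-2}=(-1,1),\qquad r_{-1}=(1,0),\qquad r_{j+1}=r_j+r_{j-1}.$$
For each $j$, both $\{r_j,r_{j+1}\}$ and $\{r_j,r_{j+2}\}$ are bases of $\Z^2$. Put
$$a_j=(r_j,0),\qquad b_j=(r_j,1),\qquad\text{and}\qquad a_*=(0,-1,0).$$
Since $r_{j-2}=r_j-r_{j-1}$ and $r_{j+2}=2r_j+r_{j-1}$, the following relations hold
for all $j\geq0$:
\begin{align}
\xi&=b_1+a_{-2}+2a_*, \label{R1}\\
\xi&=b_1+a_*-a_{-1}, \label{R2}\\
\xi&=a_{j-2}+3b_{j+1}-2b_{j+2}, \label{R3}\\
\xi&=a_{j-2}+b_{j+2}-3a_j, \label{R4}\\
\xi&=2b_{j+1}-a_{j-1}-b_{j+2}, \label{R5}\\
\xi&=a_{j-2}+b_{j+1}-2a_j, \label{R6}\\
\xi&=b_{j+1}-a_{j-1}-a_j. \label{R7}
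\end{align}
In each line, the three vectors on the right generate a group which contains $\xi$,
and two of them project to a basis of $\Z^2$. So they form a basis of $\Z^3$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Say that a stage has {\bf type $j$} if $a_{j-1},b_{j+1},a_{j-2}$ are consecutive in its
cycle, and $b_{j+1}$ is the only term of the cycle whose last coordinate is $1$.

Begin with the cone whose inward normals are $a_*,b_1,a_{-2}$. By \eqref{R1}, its
slices above the apex are triangles. So we have a stage with one vertex, whose weights
are $\{1,1,2\}$. Using \eqref{R2} and Lemma~\ref{moves}(a), insert $a_{-1}$ between
$a_*$ and $b_1$. This adds a vertex with weights $\{1,1,-1\}$. The cycle is now
$(a_*,a_{-1},b_1,a_{-2})$, so the stage has type $0$.

Suppose that we have a stage of type $j$. Using \eqref{R3}, insert $b_{j+2}$ between
$b_{j+1}$ and $a_{j-2}$. Then, using \eqref{R4}, insert $a_j$ between $b_{j+2}$ and
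$a_{j-2}$. This adds vertices with weights $\{1,3,-2\}$ and $\{1,1,-3\}$. The cycle now
contains the consecutive terms
$$a_{j-1},\ b_{j+1},\ b_{j+2},\ a_j,\ a_{j-2}.$$
The side $b_{j+2}$ does not shrink, because $b_{j+1}+a_j-b_{j+2}=0$. So by
\eqref{vertical}, no side other than $b_{j+1}$ shrinks. Using \eqref{R5} and
Lemma~\ref{moves}(b), delete $b_{j+1}$. This adds a vertex with weights $\{2,-1,-1\}$.
The terms $a_j,b_{j+2},a_{j-1}$ are now consecutive, so the new stage has type $j+1$.

After $k$ such rounds, we have a stage of type $k$. Using \eqref{R6}, insert $a_k$
between $b_{k+1}$ and $a_{k-2}$. The terms $a_{k-1},b_{k+1},a_k$ are then consecutive.
By \eqref{vertical} and \eqref{R7}, we can delete $b_{k+1}$. These two steps add vertices
with weights $\{1,1,-2\}$ and $\{1,-1,-1\}$.

We have reached a stage $(P,s_0)$ with $3k+4$ vertices, whose weights are those listed
in the theorem. Every term of its cycle has last coordinate $0$. Hence $P_s=P_{s_0}$
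for all $s$ near $s_0$.

Let $P'$ be the image of $P$ under the reflection $(u,s)\mapsto(u,2s_0-s)$. The slices of
$P$ increase with $s$. So $P\cap P'$ agrees with $P$ on $\{s\leq s_0\}$ and with $P'$ on
$\{s\geq s_0\}$, and it is a prism near the height $s_0$. Thus $P\cap P'$ is a compact
convex polytope whose vertices are the $3k+4$ vertices of the stage and their mirror
images. The linear part of the reflection preserves $\Z^3$ and sends $\xi$ to $-\xi$.
So the mirror image of a smooth vertex is smooth, and it has the opposite weights.
Theorem~\ref{delzant} now gives the manifold $M_k$.
\end{proof}

\begin{Remark}
These examples show where the proof of Theorem~\ref{thm:1} breaks down. Each round
of the construction lowers $\sum\Gamma_p^2/\Lambda_p$ by $1$, and the sum over the lower
half of $M_k$ is $8-k$. So the first inequality of Proposition~\ref{prop:special} fails
when $k\geq8$. In addition, the reduced space at the middle level is a toric surface
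with second Betti number $k+2$, so there is no analogue of Lemma~\ref{lorentz}.
\end{Remark}

\end{document}
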